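\documentclass[11pt,reqno,tbtags,a4paper]{amsart}
\usepackage{amssymb}

\title[On the number of components in random graphs]
{On the number of components in random graphs with arbitrary edge intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80; 60F05; 60K35}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{romenumerate}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand\E{\operatorname{\mathbb E}}
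\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\rk{\operatorname{rk}}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\go{\omega}
\newcommand\gs{\sigma}
\newcommand\gl{\lambda}
\newcommand\gd{\delta}
\newcommand\eps{\varepsilon}
\newcommand\tG{\tilde G}
\newcommand\bT{\bar T}
\newcommand\indic[1]{\boldsymbol 1_{\{#1\}}}
\newcommand\dW{d_{\mathrm W}}

\begin{document}

\begin{abstract}
We study the number of components in a random graph with independent edges
and arbitrary edge probabilities. This is the Poisson version of an edge
exchangeable random graph, or equivalently bond percolation on an arbitrary
finite weighted graph. We show that the number of components is
asymptotically normal if and only if its variance tends to infinity. The
approximation holds in total variation, with an error bounded by a negative
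power of the variance. Nothing is assumed about geometry, degrees, number of
vertices or distance from a critical point. We also determine the variance
up to a constant factor. For edge exchangeable random graphs on an infinite
vertex set, we obtain a central limit theorem for the size of a spanning
forest, for every edge distribution such that the variance diverges.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Edge exchangeable random graphs, introduced by Crane and Dempsey \cite{CD},
are built from a sequence of i.i.d.\ edges with an arbitrary distribution
$\mu$. Janson \cite{Janson} studied the simple graphs that remain when
parallel edges are merged, and found a wide range of behaviour. His main tool
is a Poisson version of the model, where each pair $ij$ is an edge with
probability $1-e^{-t\mu_{ij}}$, independently of the other pairs. On a finite
vertex set this is the general random graph with independent edges. It
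includes $G(n,p)$, inhomogeneous random graphs, and bond percolation on every
finite graph.

Few results are known to hold for every $\mu$, and
\cite[Section 11]{Janson} asks for more. One such result is
\cite[Theorem 6.8]{Janson}, based on Hwang and Janson \cite{HJ}: the number
of edges is asymptotically normal as soon as its variance diverges. Janson
conjectured the same for the number of vertices, and Eriksson \cite{Eriksson}
proved it for graphs that are eventually connected. Both statistics are sums
of local terms. In the present paper we prove a theorem of this type for the
number $K$ of components. Here the effect of an edge depends on paths of
arbitrary length, and the proof has to cover every phase transition that can
occur in the model.

Our main result (Theorem~\ref{Tmain}) says that if $\gs^2=\Var K>4$, then
\begin{equation*}
 \sum_{k}\Bigl|\P(K=k)-\frac{e^{-(k-\E K)^2/2\gs^2}}{\sqrt{2\pi}\,\gs}\Bigr|
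 \le C\Bigl(\frac{\log\gs}{\gs}\Bigr)^{1/6},
\end{equation*}
with the same constant $C$ for all vertex sets and all edge probabilities.
We also find $\gs^2$ up to a constant factor and prove a Bernstein inequality
with the true variance (Theorem~\ref{Tvar}). On an infinite vertex set, $K$
is replaced by the number of edges in a spanning forest (Theorem~\ref{Tee}).

Central limit theorems for $K$ are known in a number of particular models.
For sparse Erd\H os--R\'enyi graphs, see Pittel \cite{Pittel} and Puhalskii
\cite{Puhalskii}. For percolation in boxes of $\mathbb Z^d$, see Cox and
Grimmett \cite{CG}, and Zhang \cite{Zhang} and Penrose \cite{Penrose}, who
include the critical case. For the random connection model, see Last,
Nestmann and Schulte \cite{LNS}. The proofs use explicit calculations,
translation invariance, or some form of stabilization, and none of these is
available here. For arbitrary weighted graphs, Aldous \cite{Aldous1,Aldous2}
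proved weak laws of large numbers for several hitting times, including the
time at which a giant component emerges. We know of no earlier central limit
theorem for $K$ in this generality.

The proof has three parts. By monotonicity and Stein's method, it is enough
to show that the third central moment of $K$ is $o(\gs^3)$. We deduce this
from a stability property (Theorem~\ref{Tstab}), which is the main new
ingredient: if identifying some vertices lowers $\E K$ by $d$, then it lowers
$\Var K$ by at most about $\gs\sqrt d$. The stability comes from a
differential inequality, which shows that too large a variance would force an
exponential moment to be enormous. This is ruled out by a bound for the
exponential moments of $K$ that does not involve the number of vertices.

The results are stated in Section~\ref{Smain}, after some notation in
Section~\ref{Snot}. Section~\ref{Sprel} contains preliminaries. We treat
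exponential moments in Section~\ref{Sexp}, stability in
Section~\ref{Sstab} and the third moment in Section~\ref{Sthird}, and we
complete the proofs in Section~\ref{Snormal}. Section~\ref{Sex} gives
examples, and Section~\ref{Sconc} some open problems.

\section{Some notation}\label{Snot}

A \emph{weighted graph} is a finite non-empty set $V$ with a weight
$w_e\in[0,\infty)$ for each unordered pair $e$ of distinct vertices. For
$A\subseteq V$, $w(\partial A)$ is the total weight of the pairs with exactly
one end in $A$. If $I$ is a family of disjoint subsets of $V$, for example a
partition, then $w(I)$ is the total weight of the pairs whose ends lie in two
different members of $I$. The \emph{contraction} by a partition $P$ is the
weighted graph whose vertices are the blocks of $P$, where the weights
between two blocks are added.

A graph $\go$ on $V$ is identified with its edge set, and $\go[U]$ is the
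subgraph induced on $U$. We write $\go+e$ and $\go-e$ for $\go$ with $e$
added or removed. $\Pi(\go)$ is the partition of the vertex set into
components, and $K(\go):=|\Pi(\go)|$. Isolated vertices count as components.
A function of $\go$ is \emph{decreasing} if it does not increase when an edge
is added.

$\E[X;\mathcal E]$ means $\E(X\boldsymbol 1_{\mathcal E})$. We let $\zeta$ be
a standard normal variable and $\varphi$ its density. The Wasserstein
distance $\dW(X,Y)$ is the supremum of $|\E f(X)-\E f(Y)|$ over all
1-Lipschitz $f$.

The letters $C$ and $c$ denote positive absolute constants, which may change
from line to line. The constants in $O(\cdot)$ are absolute too.

\section{Random graphs and main results}\label{Smain}

\begin{definition}
Given a weighted graph, let $\go$ be the random graph on $V$ that contains
each pair $e$ with probability $1-e^{-w_e}$, independently. We write
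$\Pi:=\Pi(\go)$, $K:=K(\go)$ and $\gs^2:=\Var K$.
\end{definition}

Edges of probability 1 can be contracted without changing $K$, so nothing is
lost by taking the weights finite.

\begin{theorem}\label{Tmain}
For every weighted graph with $\gs>2$,
\begin{equation}\label{mainW}
 \dW\Bigl(\frac{K-\E K}{\gs},\zeta\Bigr)
 \le C\Bigl(\frac{\log\gs}{\gs}\Bigr)^{1/3}
\end{equation}
and
\begin{equation}\label{mainTV}
 \sum_{k\in\mathbb Z}
 \Bigl|\P(K=k)-\frac1\gs\varphi\Bigl(\frac{k-\E K}{\gs}\Bigr)\Bigr|
 \le C\Bigl(\frac{\log\gs}{\gs}\Bigr)^{1/6}.
\end{equation}
Consequently, along any sequence of weighted graphs with $\gs>0$,
$(K-\E K)/\gs$ converges in distribution to $N(0,1)$ if and only if
$\gs\to\infty$.
\end{theorem}

To describe the variance, order the vertices in any way. Then $K$ counts the
vertices that are first in their components. Let $p_v$ be the probability
that $v$ is first in its component, and let
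\begin{equation}
 \beta:=\sum_{v\in V}p_v(1-p_v).
\end{equation}
This would be the variance of $K$ if these events were independent.

\begin{theorem}\label{Tvar}
For every weighted graph and every ordering of its vertices,
\begin{equation}\label{var}
 \beta\le\gs^2\le C\beta\le C(\E K-1).
\end{equation}
Moreover,
\begin{equation}\label{bern}
 \log\E e^{h(K-\E K)}\le Ch^2\gs^2,\qquad |h|\le\tfrac14,
\end{equation}
and thus $\P(|K-\E K|\ge x)\le2\exp\bigl(-cx^2/(\gs^2+x)\bigr)$ for $x>0$.
\end{theorem}

We next consider the setting of \cite[Section 6]{Janson}. Let
$\mu=(\mu_{ij})$ be a probability measure on the pairs of distinct positive
integers. Let $G_m$ be the simple graph formed by $m$ i.i.d.\ edges with
distribution $\mu$, and let $\tG_t$ be the one formed by a
$\operatorname{Po}(t)$ number of such edges. All but finitely many integers
are isolated, so we use the \emph{rank} $\rk(G)$, the number of vertices
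minus the number of components. This is the number of edges in a spanning
forest, and it is not affected by isolated vertices. Equivalently,
$m-\rk(G_m)$ is the number of independent cycles in the edge exchangeable
multigraph with $m$ edges. Let $r_t:=\E\rk(\tG_t)$ and
$\gs_t^2:=\Var\rk(\tG_t)$.

\begin{theorem}\label{Tee}
Let $\mu$ be arbitrary.
\begin{romenumerate}
\item If $\gs_t>2$, then \eqref{mainW} and \eqref{mainTV} hold with $K$ and
$\gs$ replaced by $\rk(\tG_t)$ and $\gs_t$.
\item If $\mu$ is fixed and $m\to\infty$ along a sequence with
$\gs_m\to\infty$, then
\begin{equation*}
 \sum_{k\in\mathbb Z}\Bigl|\P\bigl(\rk(G_m)=k\bigr)
 -\frac1{\gs_m}\varphi\Bigl(\frac{k-r_m}{\gs_m}\Bigr)\Bigr|\to0.
\end{equation*}
\end{romenumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{Tmain} concerns the rank of a random subset of a graphic
matroid, and it is false for general matroids. In the uniform matroid of rank
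$n$ on $2n$ elements, a uniformly random subset has rank
$\min\{\operatorname{Bin}(2n,\frac12),n\}$. This has variance of order $n$
but is not asymptotically normal. The properties of graphs that exclude such
behaviour are used in Sections~\ref{Sexp} and~\ref{Sstab}.
\end{remark}

\section{Some preliminaries on monotonicity and martingales}\label{Sprel}

By Harris's inequality \cite{Harris}, two decreasing functions $A$ and $B$ of
$\go$ have non-negative covariance. In particular, $\Var A\le\Var(A+B)$. If
$f$ and $g$ are 1-Lipschitz, then Harris's inequality applied to $A\pm f(A)$
and $B\pm g(B)$ gives Newman's inequality \cite{Newman}
\begin{equation}\label{newman}
 \bigl|\Cov\bigl(f(A),g(B)\bigr)\bigr|\le\Cov(A,B).
\end{equation}

Enumerate the pairs of positive weight as $e_1,\dots,e_n$. Let
$\xi_i:=\indic{e_i\notin\go}$ and $s_i:=\E\xi_i$, and let $\cF_i$ be
generated by $\xi_1,\dots,\xi_i$. The martingale $M_i:=\E(K\mid\cF_i)$ has
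increments
\begin{equation}\label{incr}
 M_i-M_{i-1}=u_i(\xi_i-s_i),
\end{equation}
where $u_i\in[0,1]$ is the conditional probability, given $\cF_{i-1}$, that
the ends of $e_i$ lie in different components of $\go-e_i$. Each $u_i$ is a
decreasing function of $\go$. Define
\begin{equation}
 S_i:=\sum_{j\le i}s_j(1-s_j)u_j^2,\qquad S:=S_n,\qquad
 R_i:=\Var(K\mid\cF_i).
\end{equation}
Then $S$ is decreasing, $\E S=\gs^2$, and
\begin{equation}\label{Y}
 Y_i:=\E(S\mid\cF_i)=S_i+R_i.
\end{equation}

Let $H$ be any function of $\go$. Averaging over $\xi_i$ shows that
$\E[u_i(\xi_i-s_i)H]$ and $(1-s_i)\E[u_i(H(\go)-H(\go+e_i))]$ both equal
$s_i(1-s_i)\E[u_i(H(\go-e_i)-H(\go+e_i))]$. Hence \eqref{incr} yields
\begin{equation}\label{cov}
 \Cov(K,H)=\E\sum_i(1-s_i)u_i\bigl(H(\go)-H(\go+e_i)\bigr).
\end{equation}

We will twice use the following \emph{sequential coupling}. Let $\hat\P$ be a
probability measure with positive density such that
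$\hat\P(\xi_i=1\mid\cF_{i-1})\ge s_i$ for every $i$. Construct
$\hat\go\sim\hat\P$ and $\go\sim\P$ one pair at a time from the same i.i.d.\
uniform variables $U_i$. In each graph, $e_i$ is absent when $U_i$ is below
the conditional probability of absence in that graph. Then
$\hat\go\subseteq\go$. Moreover, $M_i(\go)$ and $Y_i(\go)$ are martingales for
the filtration generated by $(U_i)$, and $\hat\go$ is adapted to this
filtration.

\section{Exponential moments}\label{Sexp}

In this section, let $X:=K-1$, $\gl:=\E X$ and $\psi(q):=\log\E q^X$. We fix
a root $o\in V$, and for a partition $P$ we let $P^*$ be the family of blocks
that do not contain $o$. Thus $X=|\Pi^*|$.

Bounds for $\E 2^X$ in terms of $|V|$ and the minimum cut are familiar from
network reliability, see Karger \cite{Karger}. We need a bound that does not
involve $|V|$.

\begin{proposition}\label{Pexp}
For every weighted graph, $\log\E e^{X}\le C\E X$.
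\end{proposition}

We will show that, up to a polynomial error, $\psi(q)$ doubles when $q$
increases by a few percent. Since $\psi(q)\le|V|\log q$, the error has to
dominate.

We begin with three simple estimates. Part (ii) is a version of the
contraction argument in \cite{Karger}, and (iii) is a version of the sampling
lemma of Karger, Klein and Tarjan \cite{KKT}.

\begin{lemma}\label{Lsimple}
Consider a weighted graph with $k+1$ vertices, and let $L>0$.
\begin{romenumerate}
\item $L(|P|-1)-w(P)\le\gl e^{2L}$ for every partition $P$.
\item If $L(|P|-1)-w(P)\le D$ for every partition $P$, then
$\E y^X\le e^D(1+ye^{-L})^k$ for every $y\ge1$.
\item $\E e^{w(\Pi)/2}\le2^k$.
\end{romenumerate}
\end{lemma}

\begin{proof}
(i): If no edge of $\go$ leaves a block $A\in P^*$, then $A$ contains a
member of $\Pi^*$. Thus $\gl\ge\sum_{A\in P^*}e^{-w(\partial A)}$. Since
$\sum_A w(\partial A)\le2w(P)$,
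\begin{equation*}
 L|P^*|-w(P)\le\tfrac12\sum_{A\in P^*}\bigl(2L-w(\partial A)\bigr)
 \le\sum_{A\in P^*}e^{2L-w(\partial A)}\le\gl e^{2L}.
\end{equation*}

(ii): The trivial partition shows that $D\ge0$. Let each pair $e$ arrive at
rate $w_e$, let $\Pi_s$ be the partition into components at time
$s\in[0,1]$, and let $X_s:=|\Pi_s|-1$. Then $X_s$ decreases by 1 at rate
$w(\Pi_s)$. Let $z=z(s):=1+(y-1)e^{-L(1-s)}$ and $g(s):=\E z^{X_s}$. Since
$z'=L(z-1)$,
\begin{equation*}
 g'(s)=\E\bigl[z^{X_s-1}(z-1)\bigl(LX_s-w(\Pi_s)\bigr)\bigr]\le Dg(s).
\end{equation*}
Hence $\E y^X=g(1)\le e^Dg(0)\le e^D(1+ye^{-L})^k$.

(iii): Go through the pairs in order, and test a pair only if its ends are
not connected by the edges found so far. At most $k$ tested pairs are
present, and every pair between two components of $\go$ is tested and absent.
Take a factor $e^{w_e/2}$ for each absent tested pair and a factor $\frac12$
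for each present one. Each factor has conditional mean
$e^{-w_e/2}+\frac12(1-e^{-w_e})\le1$. Thus the product has mean at most 1,
and it is at least $2^{-k}e^{w(\Pi)/2}$.
\end{proof}

Let $\go'$ be an independent copy of $\go$, and let $\Gamma$ be the simple
graph on $\Pi$ in which two components are adjacent if $\go'$ has an edge
between them. Let $\Pi^+:=\Pi(\go\cup\go')$ and $X^+:=|\Pi^+|-1$. Given
$\Pi$, the graph $\Gamma$ is the random graph of the contraction by $\Pi$. It
has $X+1$ vertices and $X^++1$ components. Let $\iota$ be the largest size of
an independent set of $\Gamma$ contained in $\Pi^*$.

The next lemma superposes two Potts colourings, using the coupling of
colourings and random graphs from \cite{ES}.

\begin{lemma}\label{Ldouble}
Let $q\ge2$ be an integer, let $0<\gd\le1$, and let $\cG$ be a family of
partitions that is closed under coarsening. Then
\begin{equation}\label{double}
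 \E q^X\cdot\E\bigl[q^X;\Pi\in\cG\bigr]
 \le\E\bigl[\bigl((1+\gd)q\bigr)^Xq^{X^+}\gd^{-4\iota};\Pi^+\in\cG\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $[q]:=\{1,\dots,q\}$. Call a map $f\colon\Pi\to[q]^2$ \emph{admissible}
if its values at any two adjacent vertices of $\Gamma$ agree in at least one
coordinate. Let $\Phi$ be the number of admissible maps.

\emph{Step 1.} For $f_1\colon V\to[q]$, let $\mathcal E(f_1)$ be the event
that $f_1$ is constant on the components of $\go$. Let $\go_{f_1}$ agree with
$\go$ on the pairs where $f_1$ is constant, and with $\go'$ on the other
pairs. Then $\go_{f_1}$ is distributed as $\go$ and is independent of
$\mathcal E(f_1)$. Since $\sum_{f_1}\P(\mathcal E(f_1))=\E q^K$, the left-hand
side of \eqref{double} equals
\begin{equation}\label{double1}
 q^{-2}\sum_{f_1}
 \E\bigl[q^{K(\go_{f_1})};\ \mathcal E(f_1),\ \Pi(\go_{f_1})\in\cG\bigr].
\end{equation}
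On $\mathcal E(f_1)$ we have $\go\subseteq\go_{f_1}\subseteq\go\cup\go'$, so
$\Pi(\go_{f_1})\in\cG$ implies $\Pi^+\in\cG$. Furthermore, $q^{K(\go_{f_1})}$
counts the maps $f_2\colon V\to[q]$ that are constant on the components of
$\go_{f_1}$. For each of these, $(f_1,f_2)$ is admissible, because an edge of
$\go'$ on which $f_1$ is not constant belongs to $\go_{f_1}$. Hence
\eqref{double1} is at most $q^{-2}\E[\Phi;\Pi^+\in\cG]$.

\emph{Step 2.} Order the vertices of $\Gamma$, starting with the one that
contains $o$, so that each vertex either is first in its component of
$\Gamma$ or has an earlier neighbour. Given an admissible $f$, call a vertex
$v$ of the latter kind \emph{exceptional} if all its earlier neighbours have
the same value $b(v)$, and $f(v)$ differs from $b(v)$ in the first
coordinate.

There are at most $4\iota$ exceptional vertices. To see this, let $B$ be a
uniformly random subset of $[q]^2$, and select the exceptional $v$ with
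$f(v)\in B$ and $b(v)\notin B$. Each is selected with probability $\frac14$.
The selected vertices are independent in $\Gamma$, since $f(u)=b(v)$ when $u$
is an earlier neighbour of an exceptional $v$.

Now fix the set of exceptional vertices, and choose the values of $f$ in
order. Each of the $X^++1$ first vertices has $q^2$ choices. Each of the
other $X-X^+$ vertices has at most $q$ choices. Indeed, if its earlier
neighbours have a common value, then we know one coordinate in which it
agrees with this value. If they have two different values, then at most $q$
points of $[q]^2$ share a coordinate with both. Consequently,
\begin{equation*}
 \Phi\le q^{2+X+X^+}\sum_{j\le4\iota}\binom Xj
 \le q^{2+X+X^+}(1+\gd)^X\gd^{-4\iota}.\qedhere
\end{equation*}
\end{proof}

To handle the factor $\gd^{-4\iota}$ we use a weighted version of the
independence number. Let $\pi(A):=\P(A\in\Pi)$, and note that
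$\sum_{A\not\ni o}\pi(A)=\gl$. If $I$ is a family of disjoint non-empty sets,
then
\begin{equation}\label{piI}
 \pi(I):=\P(I\subseteq\Pi)=e^{w(I)}\prod_{A\in I}\pi(A).
\end{equation}
The event $I\subseteq\Pi$ is independent of $\go[U]$, where
$U=U_I:=V\setminus\bigcup_{A\in I}A$.

\begin{lemma}\label{Lalpha}
Let $Q\ge2$ be an integer, let $L:=2\log Q$, and define
\begin{equation}\label{alpha}
 \alpha(P):=\max_{I\subseteq P^*}\bigl(|I|-w(I)/L\bigr)\ge0.
\end{equation}
Then, for every $x\ge1$,
\begin{equation}
 \log\E\bigl[Q^Xx^{\alpha(\Pi)}\bigr]\le\tfrac12\psi(5Q)+\tfrac12\gl x^2Q^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ range over families of disjoint non-empty subsets of
$V\setminus\{o\}$, and let $\E_U$ refer to the weighted graph induced on
$U=U_I$. Let $\cG_I$ be the family of partitions of $U$ all of whose
coarsenings $P'$, the partition itself included, satisfy
\begin{equation}\label{good}
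 |P'|-1\le|I|+w(P')/L.
\end{equation}

Suppose that $I$ attains the maximum in \eqref{alpha}. Then
$\alpha(P)\le|I|$ and $w(I)\le L|I|$. Furthermore, $P\setminus I\in\cG_I$.
Indeed, let $P'$ be a coarsening of $P\setminus I$, and choose one block of
$P$ inside each member of $(P')^*$. This gives $J\subseteq P^*$ with
$|J|=|P'|-1$ and $w(J)\le w(P')$, and \eqref{good} follows from
$|J|-w(J)/L\le\alpha(P)$. Hence, with $z(I):=\E_U[Q^X;\Pi\in\cG_I]$,
\begin{equation}\label{al1}
 \E\bigl[Q^Xx^{\alpha(\Pi)}\bigr]
 \le\sum_{I:\,w(I)\le L|I|}\pi(I)(xQ)^{|I|}z(I).
\end{equation}
We apply Lemma~\ref{Ldouble} on $U$ with $\gd=1$, then \eqref{good}, and then
Lemma~\ref{Lsimple}(iii) to the contraction by $\Pi$. This gives
\begin{align*}
 z(I)^2&\le\E_U\bigl[(2Q)^XQ^{X^+};\Pi^+\in\cG_I\bigr]\\
 &\le Q^{|I|}\E_U\bigl[(2Q)^Xe^{w(\Pi^+)/2}\bigr]
 \le Q^{|I|}\E_U(4Q)^X.
\end{align*}
Therefore
\begin{equation*}
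 \sum_I\pi(I)z(I)^2\le\E\sum_{I\subseteq\Pi^*}Q^{|I|}(4Q)^{X-|I|}
 =\E(5Q)^X.
\end{equation*}
On the other hand, by \eqref{piI} and $e^L=Q^2$,
\begin{equation*}
 \sum_{I:\,w(I)\le L|I|}\pi(I)(xQ)^{2|I|}
 \le\prod_{A\not\ni o}\bigl(1+x^2Q^4\pi(A)\bigr)\le e^{\gl x^2Q^4}.
\end{equation*}
The result follows from \eqref{al1} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pexp}]
Let $\gd:=10^{-2}$, $\eta:=10^{-7}$ and $q_0:=10^{10}$. Let $q\ge q_0$ be an
integer, and let $\alpha:=\alpha(\Pi)$ be given by \eqref{alpha} with
$Q:=2q$.

The bound in Lemma~\ref{Lsimple}(i) holds in particular for all coarsenings
of $\Pi$. Thus Lemma~\ref{Lsimple}(ii), applied to the contraction by $\Pi$
with $3\log q$ in place of $L$, gives
\begin{equation}\label{pe1}
 \E\bigl(q^{2X^+}\mid\Pi\bigr)\le e^{\gl q^6}(1+1/q)^X
 \le e^{\gl q^6}(1+\gd)^X.
\end{equation}
Given $\Pi$, a family $J\subseteq\Pi^*$ is independent in $\Gamma$ with
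probability $e^{-w(J)}$. Since $2\log Q\ge9\log(1/\gd)$ and $w(J)\ge0$,
\eqref{alpha} implies $e^{-w(J)}\le\gd^{9(|J|-\alpha)}$. Hence
\begin{equation}\label{pe2}
 \E\bigl(\gd^{-8\iota}\mid\Pi\bigr)
 \le\sum_{J\subseteq\Pi^*}\gd^{-8|J|}e^{-w(J)}
 \le\gd^{-9\alpha}(1+\gd)^X.
\end{equation}
Let $q_1:=\lceil(1+\gd)^2q\rceil$, so that $q_1\le(1+\gd)^3q\le Q$. We use
Lemma~\ref{Ldouble} with $\cG$ the family of all partitions, then the
conditional Cauchy--Schwarz inequality with \eqref{pe1}--\eqref{pe2}, and
then H\"older's inequality. The result is
\begin{equation*}
 e^{2\psi(q)}\le e^{\gl q^6}\E\bigl[q_1^X\gd^{-5\alpha}\bigr]
 \le e^{\gl q^6}\bigl(\E q_1^X\bigr)^{1-\eta}
 \bigl(\E\bigl[Q^X\gd^{-5\alpha/\eta}\bigr]\bigr)^{\eta}.
\end{equation*}
Lemma~\ref{Lalpha}, with the absolute constant $x=\gd^{-5/\eta}$, now yields
\begin{equation*}
 2\psi(q)\le\psi(q_1)+\eta\psi(10q)+C\gl q^6.
\end{equation*}
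Let $\Lambda$ be the supremum of $\psi(q)/q^6$ over integers $q\ge q_0$. It
is finite, since $\psi(q)\le|V|\log q$. We have shown that
\begin{equation*}
 2\Lambda\le\bigl((1+\gd)^{18}+10^6\eta\bigr)\Lambda+C\gl
 \le\tfrac32\Lambda+C\gl.
\end{equation*}
Thus $\Lambda\le C\gl$, and $\psi(e)\le\psi(q_0)\le C\gl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tvar}]
The event that $v$ is first in its component is decreasing, so Harris's
inequality gives $\gs^2\ge\beta$. The first vertex has $p_v=1$, and thus
$\beta\le\E K-1$.

Let $V_1:=\{v:p_v>\frac12\}$, and let $X'$ be the number of components
disjoint from $V_1$. Then $K\le|V_1|+X'$, and
\begin{equation*}
 |V_1|-\E K\le\sum_{v\in V_1}(1-p_v)\le2\beta,\qquad
 \E X'\le\sum_{v\notin V_1}p_v\le2\beta.
\end{equation*}
If $V_1$ is contracted to one vertex, then the number of components becomes
$X'+1$. Hence Proposition~\ref{Pexp} gives
\begin{equation}\label{v1}
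 \log\E e^{K-\E K}\le2\beta+\log\E e^{X'}\le C\beta.
\end{equation}

Let $\Delta_i:=M_i-M_{i-1}$ and $m_i:=\E(e^{\Delta_i}\mid\cF_{i-1})$. We have
\begin{equation}\label{elem}
 e^x\ge1+x+x^2/3,\qquad x\ge-1,
\end{equation}
and $S_i-S_{i-1}\le\frac14$, and thus $m_i\ge e^{(S_i-S_{i-1})/4}$. Let
$\hat\P$ have density $\prod_ie^{\Delta_i}/m_i$. Since $u_i\ge0$, the
sequential coupling applies to $\hat\P$. Since $S$ is decreasing, it follows
that
\begin{equation*}
 \E e^{K-\E K}=\hat\E\prod_im_i\ge\hat\E e^{S/4}\ge\E e^{S/4}.
\end{equation*}
By \eqref{v1}, therefore,
\begin{equation}\label{Sexpo}
 \log\E e^{S/4}\le C\beta\le C\gs^2.
\end{equation}
Jensen's inequality gives $\gs^2=\E S\le C\beta$, which completes
\eqref{var}.

Finally, let $|h|\le\frac14$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the
process $\exp(2h(M_i-M_0)-4h^2S_i)$ is a supermartingale. The Cauchy--Schwarz
and Jensen inequalities yield
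\begin{equation*}
 \E e^{h(K-\E K)}\le\bigl(\E e^{4h^2S}\bigr)^{1/2}
 \le\bigl(\E e^{S/4}\bigr)^{8h^2}.
\end{equation*}
Now \eqref{bern} follows from \eqref{Sexpo}, and the tail bound from Markov's
inequality.
\end{proof}

\section{The effect of a contraction}\label{Sstab}

Fix a partition $P_0$ of $V$. Let $K'$ be the number of components of $\go$
after each block of $P_0$ has been identified to one vertex. Thus $K'$ is the
number of components in the random graph of the contraction by $P_0$.

\begin{theorem}\label{Tstab}
Let $D:=K-K'\ge0$. For every weighted graph and every $P_0$,
\begin{align}
 \Var D&\le C(\E D+1)\log(2+\gs^2),\label{stab1}\\
 \Var K-\Var K'&\le C\sqrt{(\E D+1)\,\gs^2\log(2+\gs^2)}.\label{stab2}
\end{align}
\end{theorem}

Call a subset of $V$ \emph{active} if it is not a union of blocks of $P_0$,
and let $\chi(A)$ be the indicator that $A$ is active. Let $\cN(\go)$ be the
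family of active components of $\go$, and let $N=N(\go):=|\cN(\go)|$. We will
see that it suffices to bound $\Var N$.

We do this by resampling one component at a time. Resamplings of this kind
were used by Gladkov and Zimin \cite{GZ} and Gladkov \cite{Gladkov} to prove
inequalities for the connection probabilities of a few vertices. Let $\go'$
be an independent copy of $\go$. For $A\subseteq V$, let $\go^A$ agree with
$\go'$ on the pairs that meet $A$, and with $\go$ on the other pairs. Then
$\go^A$ is distributed as $\go$ and is independent of the event $A\in\Pi$.
Hence, for any function $f$,
\begin{equation}\label{palm}
 \E\sum_{A\in\cN(\go)}f(A,\go^A)=\sum_{A\text{ active}}\pi(A)\E f(A,\go).
\end{equation}

Let $A\in\cN(\go)$, and call the other $N-1$ members of $\cN(\go)$
\emph{old}. Each old component is contained in a component of $\go^A$. For a
component $B$ of $\go^A$, let $j(B)$ be the number of old components that it
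contains. Then
\begin{equation}\label{NNA}
 N(\go)-N(\go^A)=1+\rho_A-\nu_A,
\end{equation}
where, summing over the components $B$ of $\go^A$,
\begin{equation}\label{rho}
 \rho_A:=\sum_{B:\,j(B)\ge1}\bigl(j(B)-\chi(B)\bigr)\ge0,\qquad
 \nu_A:=\sum_{B:\,j(B)=0}\chi(B)\ge0.
\end{equation}
Let $\rho(V):=\sum_{A\in\cN(\go)}\rho_A$. For $U\subseteq V$, define
$\rho(U)$ in the same way from $\go[U]$ and $\go'[U]$, with the meaning of
``active'' unchanged.

\begin{lemma}\label{Lrho}
For every $U\subseteq V$, we have $\E\rho(U)\le\Var N(\go[U])$.
\end{lemma}

\begin{proof}
The proof is the same for all $U$, so we write it for $U=V$. By \eqref{palm}
and \eqref{NNA},
\begin{equation*}
 \Var N=\E\sum_{A\in\cN(\go)}\bigl(N(\go)-N(\go^A)\bigr)
 =\E N+\E\rho(V)-\E\sum_{A\in\cN(\go)}\nu_A.
\end{equation*}
In each active set $B$, fix a vertex $v(B)$ whose block in $P_0$ is not
contained in $B$. If $B$ is counted by $\nu_A$, then $B\setminus A$ is a
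union of inactive components of $\go$, and thus a union of blocks of $P_0$.
Hence $v(B)\in A$. By \eqref{palm} again,
\begin{equation*}
 \E\sum_{A\in\cN(\go)}\nu_A
 \le\E\sum_{B\in\cN(\go)}\ \sum_{A\ni v(B)}\pi(A)=\E N.\qedhere
\end{equation*}
\end{proof}

For $h\ge0$, let $\P_h$ be the measure under which $\go$ has density
proportional to $(1+h)^N$, while $\go'$ is still independent of $\go$ and has
the original distribution. Let
\begin{equation}
 y=y(h):=\E_hN,\qquad y_0:=y(0)=\E N.
\end{equation}
Then $(1+h)y'(h)=\Var_hN\ge0$. We may assume that $y_0>0$.

\begin{lemma}\label{Lode}
The function
\begin{equation}\label{mono}
 h\mapsto\frac1h\Bigl(1-\frac{y_0}{y(h)}\Bigr)+11\log\bigl(hy(h)\bigr)
\end{equation}
is non-decreasing on $(0,\frac18]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{palm}, \eqref{NNA} and the inequality
$1-(1+h)^{-x}\le hx$ for $x\ge0$,
\begin{align*}
 \E\bigl[(N-y_0)(1+h)^N\bigr]
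 &=\E\sum_{A\in\cN(\go)}\bigl((1+h)^{N(\go)}-(1+h)^{N(\go^A)}\bigr)\\
 &\le h\E\bigl[(1+h)^N\bigl(N+\rho(V)\bigr)\bigr].
\end{align*}
In other words,
\begin{equation}\label{o1}
 y-y_0\le hy+h\E_h\rho(V).
\end{equation}

\emph{Step 2.} Under $\P_h$, mark each active component of $\go$
independently with probability $p:=h/(1+h)$. Let $I$ be the family of marked
components and $U$ the set of vertices outside them. The probability of
$(\go,I)$ is proportional to $\P(\go)h^{|I|}\indic{I\subseteq\cN(\go)}$.
Consequently, given $I$, the graph $\go[U]$ has its original product
distribution. (This is the colouring argument for the random-cluster model in
\cite{BGJ}.) Since $N=|I|+N(\go[U])$, Lemma~\ref{Lrho} gives
\begin{equation}\label{o2}
 \E_h\rho(U)\le\E_h\Var_h(N\mid I).
\end{equation}

\emph{Step 3.} We claim that
\begin{equation}\label{o3}
 \E_h\bigl(\rho(U)\mid\go,\go'\bigr)\ge(1-4h)\rho(V).
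\end{equation}
Fix $A\in\cN(\go)$ and condition on $A$ being unmarked. Let $B$ be a
component of $\go^A$ with $j:=j(B)\ge1$. Join two old components in $B$ if
$\go^A$ has a path between them that avoids all other old components. This
gives a connected graph with $j$ vertices; choose a spanning tree of it. Say
that an edge of the tree \emph{survives} if both its ends are unmarked. Its
ends then lie in the same component of $\go^A[U]$.

Consider the terms in \eqref{rho}, evaluated on $U$, that come from
components $B'\subseteq B$ of $\go^A[U]$ with $j(B')\ge1$. Their sum is at
least $\sum_{B'}(j(B')-1)$, and hence at least the number of surviving edges.
If no old component in $B$ is marked, then the sum is $j-\chi(B)$, which
exceeds the number of surviving edges by $1-\chi(B)$. Thus the expected sum
is at least
\begin{equation*}
 (j-1)(1-2p)+\bigl(1-\chi(B)\bigr)(1-jp)\ge(1-3p)\bigl(j-\chi(B)\bigr).
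\end{equation*}
Summing over $B$ and $A$ gives \eqref{o3}, since $(1-p)(1-3p)\ge1-4h$.

\emph{Step 4.} Let $v:=\Var_hN$. Given $N$, the number $|I|$ is binomial with
parameters $N$ and $p$. The best linear predictor of $N$ from $|I|$ therefore
shows that
\begin{equation}\label{o4}
 \E_h\Var_h(N\mid I)\le v-\frac{p^2v^2}{p^2v+p(1-p)y}=\frac{vy}{y+hv}.
\end{equation}
We combine \eqref{o1}--\eqref{o4}, and use $v=(1+h)y'$ and $h\le\frac18$, to
obtain
\begin{equation*}
 1-\frac{y_0}{y}\le h+\frac{1+h}{1-4h}\cdot\frac{hy'}{y+hy'}
 \le\frac{hy'}{y+hy'}+11h.
\end{equation*}
With $g:=hy$, this says that $y/g'\le y_0/y+11h$, or equivalently
\begin{equation*}
 \frac1{h^2}\le g'\Bigl(\frac{y_0}{g^2}+\frac{11}{g}\Bigr).
\end{equation*}
Hence $1/h-y_0/g+11\log g$ is non-decreasing, and this is the function
\eqref{mono}.
\end{proof}

\begin{lemma}\label{LN}
If $b\ge2$ and $\log\E e^{N/16}\le b$, then $\Var N\le C(\E N+1)\log b$.
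\end{lemma}

\begin{proof}
The function $\theta\mapsto\log\E e^{\theta N}$ is convex, it is non-negative
for $\theta\ge0$, and its derivative at $\log(1+h)$ is $y(h)$. Hence
$y_0\le y(1/32)\le32b$. Define
\begin{equation*}
 x:=(32b)^2/y_0\ge64,\qquad h:=c_0/x,\qquad\ell:=32+11\log(x^2/c_0),
\end{equation*}
where the absolute constant $c_0\le1$ is so small that $h\ell\le\frac12$ for
all $x\ge64$. Note that also $hy_0\le1$.

We compare the values of \eqref{mono} at $h$ and at $1/32$, and find
\begin{equation*}
 \frac1h\Bigl(1-\frac{y_0}{y(h)}\Bigr)\le32+11\log\frac{b}{hy_0}\le\ell.
\end{equation*}
Thus $y(h)\le2y_0$ and $y(h)-y_0\le2h\ell y_0$. Let
$\theta:=\log(1+h)\in[h/2,h]$. By convexity,
\begin{equation*}
 \log\E e^{\theta(N-y_0)}\le\theta\bigl(y(h)-y_0\bigr)\le2h^2\ell y_0\le1.
\end{equation*}
Since $\theta(N-y_0)\ge-1$, \eqref{elem} now gives
$1+\frac13\theta^2\Var N\le1+4h^2\ell y_0$. Hence $\Var N\le48\ell y_0$, and
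the result follows because $y_0\log(1/y_0)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstab}]
Consider adding an edge between two components of $\go$. If one of them is
inactive, then both $K$ and $K'$ decrease by 1, while $N$ is unchanged. If
both are active, then $D$ decreases by 0 or 1, and $N$ by 1 or 2. Thus $K'$,
$D$ and $N-D$ are decreasing, and Harris's inequality gives
\begin{equation}\label{s1}
 \Var K'\le\gs^2,\qquad\Var D\le\gs^2,\qquad\Var D\le\Var N.
\end{equation}
A group of $k\ge2$ components that are merged by $P_0$ contributes $k$ to $N$
and $k-1$ to $D$, and the remaining components are inactive. Hence $N\le2D$.

If $\E D\ge\gs^2$, then \eqref{stab1} follows from \eqref{s1}. Otherwise, we
use the Cauchy--Schwarz inequality and \eqref{bern}, for both $K$ and $K'$,
and obtain
\begin{equation*}
 \log\E e^{N/16}\le\log\E e^{D/8}\le\tfrac18\E D+C\gs^2\le C\gs^2.
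\end{equation*}
Then \eqref{stab1} follows from Lemma~\ref{LN} and \eqref{s1}. Finally,
$\Var K-\Var K'=\Cov(K+K',D)\le2\gs\sqrt{\Var D}$, which gives \eqref{stab2}.
\end{proof}

\begin{remark}
Suppose that $P_0$ has one block with $k\ge2$ vertices, and otherwise only
singletons. Then $N\le k$, and $D+1$ is the number of components that meet
this block. By Lemma~\ref{LN} and \eqref{s1}, the number of components that
meet $k$ given vertices thus has variance $O(k\log k)$, in every random graph
with independent edges.
\end{remark}

\section{The third moment}\label{Sthird}

\begin{proposition}\label{Pthird}
If $\gs>2$, then $\E(K-\E K)^3\le C\gs^3(\log\gs/\gs)^{1/3}$.
\end{proposition}

\begin{proof}
Let again $\Delta_i:=M_i-M_{i-1}$. Since $S_i-S_{i-1}$ is
$\cF_{i-1}$-measurable and $|\Delta_i|\le1$,
\begin{equation}\label{t1}
 \E(K-\E K)^3=\sum_i\E\bigl[3(M_{i-1}-M_0)\Delta_i^2+\Delta_i^3\bigr]
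 \le3\Cov(S,K)+\gs^2.
\end{equation}

Given $\cF_i$, $K$ is the number of components in the random graph of another
weighted graph, obtained by giving $e_1,\dots,e_i$ weight 0 and contracting
those among them that are present. If $\hat\go\subseteq\go$, then the
weighted graph obtained in this way from $\go$ is a contraction of the one
obtained from $\hat\go$. Let $\phi(x):=x\log(2+x)$, which is convex and
increasing on $[0,\infty)$. By \eqref{stab2}, whenever
$\hat\go\subseteq\go$,
\begin{equation}\label{t2}
 R_i(\hat\go)-R_i(\go)
 \le C\sqrt{\bigl(M_i(\hat\go)-M_i(\go)+1\bigr)\,\phi\bigl(R_i(\hat\go)\bigr)}.
\end{equation}

Let $1\le a\le\gs$. Let $\tau_0:=0$, and let $\tau_{k+1}$ be the first
$i>\tau_k$ with $|M_i-M_{\tau_k}|\ge a$, or $n$ if there is no such $i$. For
any process $Z$, write $\nabla_kZ:=Z_{\tau_{k+1}}-Z_{\tau_k}$. Then
$|\nabla_kM|<2a$. Recalling \eqref{Y}, we have by orthogonality
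\begin{equation}\label{t3}
 \Cov(S,K)=\sum_{k\ge0}\E[\nabla_kY\,\nabla_kM].
\end{equation}

Fix $k$, condition on $\cF_{\tau_k}$, and suppose that $\tau_k<n$. Write
$\E_k$ for the conditional expectation. Let $\hat\P$ have density
$1+\nabla_kM/2a\in(0,2)$ with respect to the conditional distribution. By
\eqref{incr} and $u_i\ge0$, the sequential coupling applies to $\hat\P$. It
gives $\hat\go\subseteq\go$, and the two graphs agree on the first $\tau_k$
pairs. The time $\tau:=\tau_{k+1}(\hat\go)$ is a stopping time for the
coupling. Hence optional stopping for $Y(\go)$ and $M(\go)$ yields
\begin{align*}
 \E_k\bigl[Y_\tau(\hat\go)-Y_\tau(\go)\bigr]
 &=\hat\E\,\nabla_kY=\frac1{2a}\E_k[\nabla_kY\,\nabla_kM],\\
 \E_k\bigl[M_\tau(\hat\go)-M_\tau(\go)\bigr]&=\hat\E\,\nabla_kM\le2a.
\end{align*}
We split $Y=S+R$ as in \eqref{Y}. Since $S_\tau(\go)\ge S_{\tau_k}$ and the
density is at most 2,
\begin{equation*}
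 \E_k\bigl[S_\tau(\hat\go)-S_\tau(\go)\bigr]\le2\E_k\nabla_kS.
\end{equation*}
Similarly, $R_i\le\E(S\mid\cF_i)$ and Jensen's inequality give
$\E_k\phi(R_\tau(\hat\go))\le2\E_k\phi(S)$. Thus, by \eqref{t2} and the
Cauchy--Schwarz inequality,
\begin{equation*}
 \E_k\bigl[R_\tau(\hat\go)-R_\tau(\go)\bigr]\le C\sqrt{a\E_k\phi(S)}.
\end{equation*}
Altogether, on the event $\tau_k<n$,
\begin{equation}\label{t4}
 \E_k[\nabla_kY\,\nabla_kM]\le4a\E_k\nabla_kS+Ca^{3/2}\sqrt{\E_k\phi(S)}.
\end{equation}

Let $J$ be the number of $k$ with $\tau_k<n$. We sum \eqref{t4} over $k$,
and obtain by \eqref{t3} and the Cauchy--Schwarz inequality
\begin{equation}\label{t5}
 \Cov(S,K)\le4a\gs^2+Ca^{3/2}\sqrt{\E J\cdot\E[J\phi(S)]}.
\end{equation}
We have $a^2(J-1)\le\sum_k(\nabla_kM)^2$. By Burkholder's inequality
\cite{Burkholder}, the $L^2$ norm of this sum is at most $C\|K-\E K\|_4^2$,
and by \eqref{bern} this is at most $C\gs^2$. Hence
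$\|J\|_2\le C\gs^2/a^2$. Furthermore, \eqref{Sexpo} gives
$\P(S>C\gs^2+x)\le e^{-x/4}$, and thus $\|\phi(S)\|_2\le C\gs^2\log\gs$.
Therefore \eqref{t5} implies
\begin{equation*}
 \Cov(S,K)\le C\gs^3\Bigl(\frac a\gs+\sqrt{\frac{\log\gs}{a}}\Bigr).
\end{equation*}
We choose $a:=\gs^{2/3}(\log\gs)^{1/3}\in[1,\gs]$ and use \eqref{t1}.
\end{proof}

\section{Asymptotic normality}\label{Snormal}

We use Stein's method with a kernel obtained from a covariance identity, in
the spirit of Chatterjee \cite{Chatterjee}. We need two standard facts, see
\cite[Lemma 2.4]{CGS}, about the solution $g$ of Stein's equation
$g'(x)-xg(x)=f(x)-\E f(\zeta)$. If $f$ is 1-Lipschitz, then $g'$ is
2-Lipschitz. If $0\le f\le1$, then $|g|\le\sqrt{\pi/2}$ and $|g'|\le2$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $\eta_i:=K(\go)-K(\go+e_i)$, the indicator that the ends of $e_i$ lie in
different components, and define
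\begin{equation*}
 T:=\sum_i(1-s_i)u_i\eta_i,\qquad\bT:=T/\gs^2,\qquad W:=(K-\E K)/\gs.
\end{equation*}
Both $\bT$ and $W$ are decreasing functions of $\go$. By \eqref{cov}, for any
function $g$,
\begin{equation}\label{stein}
 \E[Wg(W)]=\E\bigl[\bT\,\gs\bigl(g(W)-g(W-1/\gs)\bigr)\bigr].
\end{equation}
Taking $g(x)=x$ and $g(x)=x^2$, we find $\E\bT=1$ and
$\E W^3=2\Cov(\bT,W)-1/\gs$. Hence, by Proposition~\ref{Pthird},
\begin{equation}\label{eps}
 \eps:=\Cov(\bT,W)+\frac1\gs\le C\Bigl(\frac{\log\gs}{\gs}\Bigr)^{1/3}.
\end{equation}

\emph{Step 1: the Wasserstein distance.} If $g'$ is 2-Lipschitz, then
\eqref{stein} and \eqref{newman} give
\begin{equation}\label{n1}
 \bigl|\E[Wg(W)-g'(W)]\bigr|
 \le\bigl|\Cov\bigl(\bT,g'(W)\bigr)\bigr|+1/\gs\le2\eps.
\end{equation}
This proves \eqref{mainW}.

\emph{Step 2: concentration of $\bT$.} Let $F:=1/(1+\bT)$ and $g:=\arctan$.
We apply \eqref{cov} to $H=Fg(W)$. Writing $^+$ for evaluation at $\go+e_i$,
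we have
\begin{equation*}
 H-H^+=F\bigl(g(W)-g(W^+)\bigr)+g(W^+)(F-F^+),
\end{equation*}
and $|F-F^+|\le\bT-\bT^+$. By \eqref{cov} for $\bT$, the last terms
contribute $O(\Cov(K,\bT))$ in total. Consequently,
\begin{equation*}
 \E\bigl[F\cdot Wg(W)\bigr]=\E\bigl[\bT F\cdot g'(W)\bigr]+O(\eps).
\end{equation*}
Here $F$ and $\bT F=1-F$ are Lipschitz functions of $\bT\ge0$, while $Wg(W)$
and $g'(W)$ are Lipschitz functions of $W$. By \eqref{newman}, both
expectations factorize with an error $O(\eps)$. Moreover,
$\E[Wg(W)]=\E g'(W)+O(\eps)$ by \eqref{n1}, and $\E g'(W)\ge\frac12$ by
Jensen's inequality. It follows that $\E[(1-\bT)F]=O(\eps)$. Since
$\E\bT=1$,
\begin{equation*}
 \E\frac{(\bT-1)^2}{2(1+\bT)}
 =\E\Bigl[\frac{1-\bT}{1+\bT}+\frac{\bT-1}{2}\Bigr]=O(\eps),
\end{equation*}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{n2}
 \E|\bT-1|\le C\sqrt\eps.
\end{equation}

\emph{Step 3: total variation.} Let $U$ be uniform on $(0,1)$ and independent
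of $\go$, and let $\tilde W:=W-U/\gs$. Let $g$ solve Stein's equation for the
indicator of a Borel set $B$. Then \eqref{stein} says that
$\E[Wg(W)]=\E[\bT g'(\tilde W)]$. Furthermore,
$|\tilde Wg(\tilde W)-Wg(W)|\le(2+2|W|)/\gs$. Hence, by \eqref{n2},
\begin{align*}
 \bigl|\P(\tilde W\in B)-\P(\zeta\in B)\bigr|
 &=\bigl|\E[g'(\tilde W)-\tilde Wg(\tilde W)]\bigr|\\
 &\le2\E|\bT-1|+4/\gs\le C\sqrt\eps.
\end{align*}
Let $x_k:=(k-\E K)/\gs$. Then $K=k$ exactly when $x_{k-1}<\tilde W<x_k$, and
\begin{equation*}
 \sum_k\bigl|\P(x_{k-1}<\zeta<x_k)-\varphi(x_k)/\gs\bigr|
 \le\|\varphi'\|_{L^1}/\gs.
\end{equation*}
Thus \eqref{mainTV} follows from \eqref{eps}.

For the last statement of the theorem, note that $W$ takes its values in a
translate of $\gs^{-1}\mathbb Z$. It therefore cannot converge to a normal
distribution along a subsequence on which $\gs$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tee}]
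(i): The edges of $\tG_t$ inside $\{1,\dots,n\}$ form the random graph with
weights $t\mu_{ij}$, and its rank is $n$ minus its number of components. This
rank equals $\rk(\tG_t)$ for all large $n$, and it is dominated by a
$\operatorname{Po}(t)$ variable. Hence it converges to $\rk(\tG_t)$ in total
variation and in $L^2$. We apply Theorem~\ref{Tmain}, use the symmetry of
$\varphi$, and let $n\to\infty$.

(ii): By (i), it suffices to show that the total variation distance between
$G_m$ and $\tG_m$ tends to 0. Let $E_0$ be a finite set of pairs with
positive intensities, and let $\gd$ be the total intensity of the other
pairs. With probability tending to 1, both graphs contain $E_0$. Their edges
outside $E_0$ are given by i.i.d.\ samples from the same distribution, of
sizes $\operatorname{Bin}(m,\gd)$ and $\operatorname{Po}(m\gd)$. The total
variation distance between these two sizes is at most $\gd$ \cite{BH}. Since
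$\gd$ can be made arbitrarily small, the result follows.
\end{proof}

\section{Examples}\label{Sex}

The only hypothesis to check is that the variance is large, and the following
bound often suffices. Let $d_v:=w(\partial\{v\})$. Then
\begin{equation}\label{lower}
 \gs^2\ge\tfrac12\sum_ve^{-d_v}\bigl(1-e^{-d_v}\bigr).
\end{equation}
Indeed, $p_v\ge e^{-d_v}$, and $1-p_v$ is at least the probability that $v$
has an earlier neighbour in $\go$. We obtain \eqref{lower} by averaging the
bound $\gs^2\ge\beta$ over an ordering and its reverse.

\begin{example}[Bounded degrees]
Consider bond percolation with parameter $p$ on a graph with $n$ vertices,
all with degrees between 1 and $\Delta$. By \eqref{lower},
$\gs^2\ge\frac12np(1-p)^\Delta$. Hence the number of clusters is
asymptotically normal along every sequence of such graphs with $\Delta$ fixed
and $n\to\infty$, uniformly for $p$ in compact subsets of $(0,1)$. This
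includes expanders and lattices at their critical points, and the graphs need
not converge locally.
\end{example}

\begin{example}[Inhomogeneous random graphs]
Suppose that the number of vertices with $d_v\in[a,b]$ tends to infinity, for
some fixed $0<a<b<\infty$. Then $K$ is asymptotically normal, whatever the
weights are otherwise. For $G(n,p)$, \eqref{lower} gives asymptotic normality
in the whole range where $n^2p\to\infty$ and $np-\log n\to-\infty$.
\end{example}

\begin{example}[Edge exchangeable graphs]
Let $\mu_i:=\sum_j\mu_{ij}$. Passing to the limit in \eqref{lower} and
\eqref{var}, and using $1-p_v\le1-e^{-d_v}$, we obtain
\begin{equation*}
 \tfrac12\sum_ie^{-t\mu_i}\bigl(1-e^{-t\mu_i}\bigr)\le\gs_t^2
 \le C\sum_i\bigl(1-e^{-t\mu_i}\bigr).
\end{equation*}
If $\mu_i$ is of order $i^{-\gamma}$ for some $\gamma>1$, then $\gs_t^2$ is
of order $t^{1/\gamma}$, and Theorem~\ref{Tee} applies. This covers the
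power-law example \cite[Example 9.1]{Janson}. It also covers the Hollywood
model with $0<\alpha<1$, conditioned on its random vertex weights. No rank 1
structure is needed.
\end{example}

\section{Conclusions}\label{Sconc}

The structure of a random graph with independent edges can depend on the
intensities in a complicated way. The fluctuations of the number of
components do not: they are close to normal whenever they are large, and
their size is given up to a constant factor by \eqref{var}.

Several questions remain. We have made no attempt to optimize the constants,
which are very large, and we do not expect the exponents in
Theorem~\ref{Tmain} to be sharp. Moreover, \eqref{mainTV} is a local limit
theorem in $\ell^1$, whereas \cite[Theorem 6.8]{Janson} is pointwise.

\begin{problem}
What is the best exponent in \eqref{mainW}? Does
$\sup_k|\gs\P(K=k)-\varphi((k-\E K)/\gs)|\to0$ whenever $\gs\to\infty$?
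\end{problem}

Our results count isolated vertices as components. They do not cover the
number of components with at least two vertices, which is not a monotone
function of the graph.

\begin{problem}
Is the number of components with at least two vertices asymptotically normal
whenever its variance tends to infinity?
\end{problem}

Finally, edge exchangeable models are defined also for hypergraphs.
Theorem~\ref{Tmain} fails if the edges may be arbitrarily large, as a single
edge containing all vertices shows.

\begin{problem}
Does Theorem~\ref{Tmain} hold for hypergraphs with edges of size at most $r$,
with constants depending on $r$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aldous1}
David J. Aldous.
Weak concentration for first passage percolation times on graphs and general
increasing set-valued processes.
2016. \texttt{arXiv:1604.06418}

\bibitem{Aldous2}
David J. Aldous.
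The incipient giant component in bond percolation on general finite weighted
graphs.
2016. \texttt{arXiv:1604.06741}

\bibitem{BH}
A. D. Barbour and Peter Hall.
On the rate of Poisson convergence.
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} (1984), 473--480.

\bibitem{BGJ}
B\'ela Bollob\'as, Geoffrey Grimmett and Svante Janson.
The random-cluster model on the complete graph.
\emph{Probab. Theory Related Fields} \textbf{104} (1996), 283--317.

\bibitem{Burkholder}
D. L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} \textbf{1} (1973), 19--42.

\bibitem{Chatterjee}
Sourav Chatterjee.
A new method of normal approximation.
\emph{Ann. Probab.} \textbf{36} (2008), 1584--1610.

\bibitem{CGS}
Louis H. Y. Chen, Larry Goldstein and Qi-Man Shao.
\emph{Normal Approximation by Stein's Method}.
Springer, Heidelberg, 2011.

\bibitem{CG}
J. Theodore Cox and Geoffrey Grimmett.
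Central limit theorems for associated random variables and the percolation
model.
\emph{Ann. Probab.} \textbf{12} (1984), 514--528.

\bibitem{CD}
Harry Crane and Walter Dempsey.
Edge exchangeable models for interaction networks.
\emph{J. Amer. Statist. Assoc.} \textbf{113} (2018), 1311--1326.

\bibitem{ES}
Robert G. Edwards and Alan D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm.
\emph{Phys. Rev. D} \textbf{38} (1988), 2009--2012.

\bibitem{Eriksson}
Edward Eriksson.
Edge exchangeable graphs: connectedness, Gaussianity and completeness.
Preprint, 2025. \texttt{arXiv:2501.09511}

\bibitem{Gladkov}
Nikita Gladkov.
Percolation inequalities and decision trees.
Preprint, 2024.

\bibitem{GZ}
Nikita Gladkov and Aleksandr Zimin.
Bond percolation does not simulate site percolation.
Preprint, 2024.

\bibitem{Harris}
T. E. Harris.
A lower bound for the critical probability in a certain percolation process.
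\emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

\bibitem{HJ}
Hsien-Kuei Hwang and Svante Janson.
Local limit theorems for finite and infinite urn models.
\emph{Ann. Probab.} \textbf{36} (2008), 992--1022.

\bibitem{Janson}
Svante Janson.
On edge exchangeable random graphs.
2017. \texttt{arXiv:1702.06396}

\bibitem{Karger}
David R. Karger.
A randomized fully polynomial time approximation scheme for the all-terminal
network reliability problem.
\emph{SIAM J. Comput.} \textbf{29} (1999), 492--514.

\bibitem{KKT}
David R. Karger, Philip N. Klein and Robert E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
\emph{J. ACM} \textbf{42} (1995), 321--328.

\bibitem{LNS}
G\"unter Last, Franz Nestmann and Matthias Schulte.
The random connection model and functions of edge-marked Poisson processes:
second order properties and normal approximation.
\emph{Ann. Appl. Probab.} \textbf{31} (2021), 128--168.

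\bibitem{Newman}
C. M. Newman.
Normal fluctuations and the FKG inequalities.
\emph{Comm. Math. Phys.} \textbf{74} (1980), 119--128.

\bibitem{Penrose}
Mathew D. Penrose.
A central limit theorem with applications to percolation, epidemics and
Boolean models.
\emph{Ann. Probab.} \textbf{29} (2001), 1515--1546.

\bibitem{Pittel}
Boris Pittel.
On tree census and the giant component in sparse random graphs.
\emph{Random Struct. Alg.} \textbf{1} (1990), 311--342.

\bibitem{Puhalskii}
Anatolii A. Puhalskii.
Stochastic processes in random graphs.
\emph{Ann. Probab.} \textbf{33} (2005), 337--412.

\bibitem{Zhang}
Yu Zhang.
A martingale approach in the study of percolation clusters on the
$\mathbb Z^d$ lattice.
\emph{J. Theoret. Probab.} \textbf{14} (2001), 165--187.

\end{thebibliography}
\end{document}
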